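\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\inv}{^{-1}}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{exem}[theo]{Example}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[Solvable Lie foliations of dimension two]
{The transverse group of a solvable Lie foliation of dimension two}
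\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the transverse group of a solvable Lie foliation with dense two-dimensional leaves on a closed manifold has polynomial growth, in any codimension. If the group is completely solvable, it is nilpotent of class at most two. Among these groups, those which occur with hyperbolic leaves are exactly the ones containing a lattice, and we describe the fundamental group of the manifold in that case. The proofs rest on a bounded distortion theorem for the circle at infinity of the leaves. The results are a two-dimensional counterpart of the theorem of P.~Caron and Y.~Carri\`ere on Lie flows.
\end{abstract}

\maketitle

\section{Introduction}

The space of leaves of a Lie foliation on a closed manifold is the quotient of a simply connected Lie group $G$, the transverse group, by the holonomy group $\Gamma$. When the leaves are dense, G.~Hector, E.~Mac\'{\i}as-Virg\'os and A.~Sotelo-Armesto \cite{HMS} identified its diffeomorphism group with $(\Aut_\Gamma(G)\ltimes G)/\Gamma$. Behind this formula lies the classification problem of Lie foliations \cite[Appendix E]{MOLINO}, whose first step is to know which groups $G$ occur. For leaves of dimension one, P.~Caron and Y.~Carri\`ere \cite{CARON} showed that $G$ is abelian and the flow is linear. For leaves of dimension three, solvable groups of exponential growth already occur (Example \ref{THREE}).

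Much less is known in dimension two. S.~Matsumoto and N.~Tsuchiya \cite{MT} described the case where $G$ is the affine group of the line, so that the manifold has dimension four. G.~Hector, S.~Matsumoto and G.~Meigniez \cite{HMM} found a non-homogeneous example with $G=\widetilde{SL}(2,\R)$. The rigidity theorem of G.~Meigniez and H.~Nozawa \cite{MN} for locally symmetric leaves has to exclude the hyperbolic plane.

In this paper we treat dense two-dimensional leaves for solvable $G$, in every codimension. We prove that \emph{$G$ has polynomial growth, and is nilpotent of class at most two if it is completely solvable} (Theorem \ref{MAIN}). This restricts the structural Lie algebra of every two-dimensional Riemannian foliation. For hyperbolic leaves we obtain the exact list of completely solvable groups, namely the nilpotent groups of class at most two which have a lattice (Theorem \ref{CLASS}). The fundamental group of the manifold is then built from a central free abelian group, a Fuchsian group and a free abelian quotient (Theorem \ref{PIONE}). On five-manifolds we get the complete list of transverse Lie algebras (Corollary \ref{FIVE}). We do not classify non-solvable transverse groups in higher codimension, nor the foliations themselves up to conjugacy.

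The main tool is Theorem \ref{BOUNDED}, which says that a canonical normal subgroup of $G$ changes the hyperbolic structure of the leaves only by a bounded amount. Its model is the theorem of J.~Birman, A.~Lubotzky and J.~McCarthy \cite{BLM} that solvable subgroups of mapping class groups are virtually abelian. Our leaves are not compact and may contain no closed geodesic, so the Nielsen--Thurston classification is not available. We use instead geodesic currents, adapted from F.~Bonahon \cite{BONAHON}. The idea of extracting an invariant lamination from an unbounded group of symmetries goes back to W.~Thurston; compare F.~Paulin \cite{PAULIN}.

\section{Lie foliations}

Throughout, $M$ is a closed connected manifold with fundamental group $\Pi$, and $G\neq\{e\}$ is a connected simply connected Lie group with Lie algebra $\g$. A $G$-Lie foliation $\F$ on $M$ is given by a morphism $h\colon\Pi\to G$ and an $h$-equivariant locally trivial bundle $D\colon\widetilde M\to G$ on the universal covering \cite{MOLINO}. The fibres $L_x=D\inv(x)$ are the universal coverings of the leaves. We write $\gamma x$ for $h(\gamma)x$.

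We always suppose that $\F$ has dimension two and dense leaves, so that $\Gamma=h(\Pi)$ is dense in $G$. A solvable group $G$ is \emph{completely solvable} if all the eigenvalues of $\Ad G$ are real. It has polynomial growth if and only if they all have modulus one \cite{GUIVARCH}.

\subsection{The type of the leaves}\label{TYPE}
Fix a Riemannian metric on $M$ and a left invariant one on $G$. Lifting a path from $x$ to $y$ orthogonally to the fibres gives a bi-Lipschitz map $L_x\to L_y$, with a constant bounded in terms of the length of the path. Since $G$ is simply connected, two paths give maps at bounded distance from each other (see \cite[Section 3]{MN}).

In particular all the fibres have the same conformal type. They are not spheres, because the leaves are dense. We call the leaves \emph{parabolic} if the fibres are conformal to $\C$, and \emph{hyperbolic} if they are conformal to the disc.

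\subsection{Parabolic leaves}

\begin{prop}\label{PARAB}
If the leaves are parabolic, then $G$ is nilpotent of class at most two.
\end{prop}

\begin{proof}
Take a large ball $U\subset G$ about $e$ and a large finite symmetric set $E\subset\Gamma$. The graph $X$ with vertex set $\Gamma\cap U$ and edges $\{\gamma,\gamma s\}$, $s\in E$, is connected and quasi-isometric to the leaves \cite{CARRIERE}. After enlarging $E$, the same holds for the graph $X'$ on $\Gamma\cap U^2$. There is a Lipschitz retraction $\pi\colon X'\to X$ whose fibres have at most $k$ points, for some $k$.

We repeat an argument of \cite{CS}. Let $B_r$ be the ball of radius $r$ about $e$ in $X$. Given a finite set $F\subset X$, take $r$ with $|B_r|\geq 2k|F|$, and join $e$ to each $\gamma\in B_r$ by a path of length at most $r$. The left translate of this path by $f\in F$ lies in $X'$ and starts in $\pi\inv F$. For at least half of the $\gamma$ it ends outside $\pi\inv F$. For fixed $\gamma$, an edge lies on at most $2r$ translates. Hence $\pi\inv F$ has at least $|F|/4r$ boundary edges, and $|\partial F|\geq c|F|/r$ with $c>0$ independent of $F$.

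If $|B_r|$ grew at least like $r^3$, we would get $|\partial F|\geq c'|F|^{2/3}$. Then $X$ would be transient \cite{VAROPOULOS}, and so would the leaves \cite{KANAI}. But a surface covered by $\C$ is recurrent. Now the leaves have exponential growth unless $G$ is nilpotent \cite{BG}, so $G$ is nilpotent.

Let $H$ be the Malcev completion of $\Gamma$. The inclusion $\Gamma\subset G$ extends to a surjection $H\to G$. Its kernel $L$ is the leaf of a foliation of $\Gamma\backslash H$ with holonomy group $\Gamma$, so $L$ is quasi-isometric to $X$. By the growth bound, $\dim L\leq2$. The normal subgroup $L$ therefore lies in the second centre $Z_2$ of $H$. As $Z_2\Gamma$ is closed and $L\Gamma$ is dense, $Z_2=H$.
\end{proof}

\section{The circle at infinity}

Until the end of Section \ref{DIST} we suppose that $G$ is \emph{solvable} and that the leaves are \emph{oriented and hyperbolic}. By A.~Candel's theorem \cite{CANDEL}, the leafwise metric of curvature $-1$ in the given conformal class is continuous on $M$, together with its leafwise derivatives. We give each $L_x$ this metric.

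\subsection{Basic constructions}
The maps of Subsection \ref{TYPE} identify the ideal boundaries of all the planes $L_x$ with a single circle $S$. This gives an orientation preserving action $\rho$ of $\Pi$ on $S$, as in \cite[Section 4]{MN}.

Let $\Theta$ be the space of triples of distinct points of $S$. To $(x,(a,b,c))\in G\times\Theta$ we associate the unit vector tangent to the geodesic of $L_x$ from $a$ to $b$, at the foot of the perpendicular from $c$. By the stability of quasi-geodesics, this identifies each of the two components of $G\times\Theta$ homeomorphically with the leafwise unit tangent bundle of $\widetilde M$. Therefore
\begin{equation}\label{PROPER}
\text{$\Pi$ acts freely, properly and cocompactly on $G\times\Theta$.}
\end{equation}

Let $\GG$ be the space of unordered pairs of distinct points of $S$. We call its elements \emph{lines}, and regard them as geodesics in every $L_x$. Whether two lines cross does not depend on $x$.

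Let $I,I'\subset S$ be disjoint closed arcs. We denote by $d_x(I,I')>0$ the distance between the half-planes of $L_x$ which they bound. It is continuous in $x$, and $d_{\gamma x}(\gamma I,\gamma I')=d_x(I,I')$. We denote by $\GG(I,I')$ the open set of lines with one endpoint in each component of $S-(I\cup I')$.

\begin{lemm}\label{UNIMOD}
The group $G$ is unimodular.
\end{lemm}

\begin{proof}
Approximate the leafwise metric by a smooth one of negative leafwise curvature. Extend its leafwise Levi-Civita connection to a metric connection on $T\F$, with curvature form $\Omega$. Let $v$ be the form on $M$ induced by a left invariant volume form of $G$. Then $\Omega$ is closed and $\int_M\Omega\wedge v\neq0$, so $v$ is not exact. If $G$ were not unimodular, its volume form would have a left invariant primitive, and $v$ would be exact.
\end{proof}

\subsection{Currents}

\begin{defi}
A \emph{current} is a non-zero $\Pi$-invariant Radon measure $\nu$ on $G\times\GG$. It is \emph{carried} by $\LL\subset\GG$ if its support lies in $G\times\LL$.
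\end{defi}

The group $G$ acts on currents by right translation of the first factor. For a relatively compact Borel set $U\subset G$, the formula $\nu_U(B)=\nu(U\times B)$ defines a Radon measure on $\GG$, and
\begin{equation}\label{EQUIV}
\nu_{\gamma U}(\gamma B)=\nu_U(B),\quad\gamma\in\Pi.
\end{equation}
The lines of $\GG(I,I')$ all meet a segment of length $d_x(I,I')$ in $L_x$. Since $M$ is compact, for given $\nu$, $U$ and $C$ we have
\begin{equation}\label{UPPER}
\sup\{\nu_{xU}(\GG(I,I'))\colon x\in G,\ d_x(I,I')\leq C\}<\infty .
\end{equation}

Let $N_0\supset[G,G]$ be the nilradical of $G$, with Lie algebra $\n_0$. Let $P\subset N_0$ be a connected normal subgroup of $G$. As $P$ is normal and unimodular, a right $P$-invariant measure on $G$ is also left $P$-invariant. So a $P$-invariant current satisfies
\begin{equation}\label{LEFT}
\nu_{pU}=\nu_U,\quad p\in P.
\end{equation}

\begin{defi}\label{DEFN}
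Let $\n\subset\n_0$ be the common kernel of the linear forms on $\n_0$ whose $G$-orbit is bounded. We denote by $N$ the corresponding connected normal subgroup of $G$.
\end{defi}

Thus $G$ acts on $\n_0/\n$ through a bounded group. A bounded unipotent group is trivial, so $N_0/N$ is a vector group. If $G$ is nilpotent, then $N=[G,G]$.

The next lemma is the fixed ray argument of J.-P.~Conze and Y.~Guivarc'h \cite{CG}.

\begin{lemm}\label{RAY}
Every non-empty closed $\Pi$-invariant set $\LL\subset\GG$ carries a current on which $N_0$ acts by a character. Such a current is $N$-invariant.
\end{lemm}

\begin{proof}
The unit vectors tangent to lines of $\LL$ form a compact set in $T\F$, invariant by the leafwise geodesic flow. An invariant probability measure on it lifts to $\widetilde M$ and then descends along the flow lines to a current carried by $\LL$.

Choose a continuous compactly supported function $\varphi\geq0$ on $G\times\GG$, positive on an open set whose $\Pi$-translates cover. The currents carried by $\LL$ form a convex cone, with compact base $\{\nu(\varphi)=1\}$ for the vague topology. An element $g\in G$ multiplies $\nu(\varphi)$ by at most $c(g)$, where $c$ is locally bounded and independent of $\nu$. So the characters by which a given connected subgroup acts on currents form a bounded set in the dual of its Lie algebra.

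Take normal subgroups $\{e\}=P_0\subset\dots\subset P_k=N_0$ of $N_0$ with $\dim P_j=j$. Suppose that $P_{j-1}$ acts by a character on a non-empty closed convex $N_0$-invariant subcone. Choose a one-parameter group generating $P_j$ modulo $P_{j-1}$. By the Schauder--Tychonoff theorem, its element of time $2^{-i}$ fixes a ray of this subcone. By compactness some ray is fixed for all $i$, so $P_j$ acts on it by a character $\chi_j$. The $N_0$-orbit of $\chi_j$ is bounded and the action is unipotent, so $\chi_j$ is fixed. The currents on which $P_j$ acts by $\chi_j$ thus form the next subcone.

Finally, the $G$-orbit of a character by which $N_0$ acts on a current is bounded. So this character is trivial on $N$.
\end{proof}

\begin{lemm}\label{ARC}
Let $\LL\subset\GG$ be non-empty, closed and $\Pi$-invariant. Every open arc $I\subset S$ contains both endpoints of a line of $\LL$. In particular, $\Pi$ acts minimally on $S$.
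\end{lemm}

\begin{proof}
Let $\nu$ be a current carried by $\LL$. By (\ref{EQUIV}) and the compactness of $M$, there are $U$ and $r,c>0$ such that the lines meeting any ball of radius $r$ in $L_e$ have $\nu_U$-measure at least $c$. Take infinitely many disjoint open arcs $I_k$ in a compact arc $I'\subset I$. For each $k$, take a ball of radius $r$ so close to a point of $I_k$ that every line meeting it has an endpoint in $I_k$.

If no line of $\LL$ has both endpoints in $I$, we obtain infinitely many disjoint sets of measure at least $c$. They lie in the compact set of lines joining $I'$ to $S-I$, which is impossible.

For the last assertion, apply the first to the lines with an endpoint in a given non-empty closed invariant subset of $S$.
\end{proof}

By (\ref{PROPER}) and Zorn's lemma, every non-empty closed invariant subset of $\GG$ contains a minimal one. If $\nu$ is carried by a minimal set $\LL$, then $\nu(G\times O)>0$ for every open set $O$ meeting $\LL$.

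\section{Invariant laminations}

A \emph{minimal lamination} is a minimal non-empty closed $\Pi$-invariant set of lines, no two of which cross. In this section we show that a minimal lamination forces $\Pi$ to contain a lattice.

\begin{prop}\label{LATTICE}
Every minimal lamination $\LL$ contains a line $\ell=\{a,b\}$ such that the subgroup $\Delta\subset\Pi$ fixing $a$ and $b$, and its commutator subgroup $\Delta'$, have the following properties.
\begin{enumerate}
\item Either $h(\Delta)$ is a uniform lattice in $G$, or $(h,t)(\Delta)$ is a uniform lattice in $G\times\R$ for some morphism $t\colon\Delta\to\R$.
\item $\Delta'$ fixes at least two points in each component of $S-\{a,b\}$.
\item $N\subset h(\Delta')K$ for some compact set $K\subset G$.
\end{enumerate}
\end{prop}

The proof occupies the next four lemmas. We use the following standard fact. If a group of increasing homeomorphisms of an open interval preserves a non-zero Radon measure $m$, then the signed measure $t(\delta)$ of $[y,\delta y)$ does not depend on $y$. This \emph{translation number} is a morphism to $\R$, and its kernel fixes $\supp m$ pointwise.

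\begin{lemm}\label{SIDE}
There is a line $\ell=\{a,b\}\in\LL$ bounding a component $R$ of the complement of $\LL$ in $L_e$. If $V$ is the set of ideal points of $R$ other than $a,b$, then $\Delta$ acts cocompactly on $G\times V$.
\end{lemm}

\begin{proof}
By Lemma \ref{ARC}, there are three lines of $\LL$ with endpoints in three disjoint arcs. The first line and the lines of $\LL$ separating it from the other two form a compact linearly ordered family. Its last element $\ell$ is not a limit of lines from the far side, so it bounds a component $R$. Since $R$ is the interior of the convex hull of its ideal points, $V$ is not empty.

Let $\TT\subset\Theta$ be the closed invariant set of triples $(p,q,r)$ such that $\{p,q\}\in\LL$ and no line of $\LL$ crosses $\{p,r\}$ or $\{q,r\}$. The pair $(p,q)$ is locally constant on $\TT$. Indeed, if two nearby triples had different pairs, one of the two lines would lie on the inner side of the other. It would then cross a side of the other triangle.

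So $G\times\{(a,b)\}\times V$ is open and closed in $G\times\TT$. Its $\Pi$-translates are equal or disjoint, and its stabilizer is $\Delta$. We conclude by (\ref{PROPER}).
\end{proof}

Let $J'$ be the component of $S-\{a,b\}$ containing $V$, and $J$ the other one. By (\ref{PROPER}), $\Delta$ acts freely and properly on $G\times J$ and on $G\times J'$. We shall use this consequence several times:
\begin{quote}
$(*)$ If $\Delta$ fixes a point of $J\cup J'$, it acts freely and properly on $G$. In that case a closed invariant subset $Y$ of $J$ or $J'$, such that $\Delta$ is cocompact on $G\times Y$, is compact.
\end{quote}

\begin{lemm}\label{CLOSED}
If $V$ has no extreme point in $J'$, then (1) and (2) hold.
\end{lemm}

\begin{proof}
Order $J'$. Choose compact sets $K\subset G$ and $V_0\subset V$ such that the translates of $K\times V_0$ cover $G\times V$, and a point $c>\max V_0$ of $V$. Given $(x,y)\in G\times J'$, let $y_0\leq y$ be the nearest point of $V$. An element which moves $(x,y_0)$ into $K\times V_0$ moves $(x,y)$ into $K\times[\min V_0,c]$. So $\Delta$ is cocompact on $G\times J'$. It is also cocompact on $G\times J$, since both spaces are identified with the union of the copies of $\ell$ in the planes $L_x$.

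The amenable group $G$ acts on the right on the compact space $\Delta\backslash(G\times J)$, so it preserves a probability measure. Its lift to $G\times J$ is the product of a right Haar measure and a Radon measure $m$ on $J$. By Lemma \ref{UNIMOD}, $m$ is $\Delta$-invariant. Let $t$ be its translation number.

By $(*)$, $\Delta$ has no fixed point in $J$. Hence $t\neq0$, the support of $m$ is infinite, and both ends of $J$ have infinite measure. The signed measure of $[y_0,y)$, for a fixed $y_0$, is then a function $J\to\R$ which is $t$-equivariant, bounded exactly on the relatively compact sets, and has coarsely dense image. So $(h,t)(\Delta)$ is discrete and cocompact. The group $\Delta'\subset\ker t$ fixes $\supp m$ pointwise, and the same argument applies to $J'$.
\end{proof}

\begin{lemm}\label{POLYGON}
If $V$ has an extreme point in $J'$, then (1) and (2) hold.
\end{lemm}

\begin{proof}
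The extreme point is fixed by $\Delta$. By $(*)$, $V$ is compact and $h$ maps $\Delta$ isomorphically onto a uniform lattice of $G$. In particular $\Delta$ is polycyclic. The point $c\in V$ nearest to $b$ is fixed by $\Delta$, and $\{b,c\}$ is a second side of $R$.

No line is isolated in $\LL$. Otherwise all would be, by minimality. The argument of Lemma \ref{SIDE} would then make $\Delta$ cocompact on $G\times J'$, against $(*)$. So the sides $\{a,b\}$ and $\{b,c\}$ are both limits of lines of $\LL$ from outside $R$. We show that $\Delta'$ fixes two points of $J$. The same proof gives two fixed points in the arc cut off by $\{b,c\}$, which lies in $J'$.

Suppose that $\Delta'$ has at most one fixed point in $J$. Such a point is fixed by $\Delta$. Order $\overline J$ from $a$ to $b$. After exchanging $a$ and $b$ if necessary, there are lines $\{y,y'\}\in\LL$ arbitrarily close to $\ell$ with $a<y<y'\leq b$. Let $z$ be the fixed point if there is one, and $z=b$ otherwise. Then $\Delta$ preserves $J_0=(a,z)$, and $\Delta'$ has no fixed point there.

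By J.~Plante's theorem \cite{PLANTE}, a polycyclic group acting on an open interval preserves a non-zero Radon measure up to scalar factors. Let $m$ be such a measure on $J_0$, with $m(\delta Y)=\lambda(\delta)m(Y)$. The group $\Delta'$ preserves $m$, and its translation number $t$ is non-zero. We have
$$t(\delta\eta\delta\inv)=\lambda(\delta)\,t(\eta),\quad\delta\in\Delta,\ \eta\in\Delta'.$$
The character $\lambda$ is not trivial, for otherwise $t$ would extend to $\Delta$ and vanish on $\Delta'$. Choose $\alpha\in\Delta$ with $\lambda(\alpha)>1$ and $\eta\in\Delta'$ with $t(\eta)<0$, and put $\eta_j=\alpha^j\eta\alpha^{-j}$.

No line $\{y,y'\}\in\LL$ has both endpoints in $J_0$ and $m((y,y'))>0$. Indeed, $t(\eta_j)$ is negative and tends to $0$ as $j\to-\infty$. We would get $\eta_jy<y<\eta_jy'<y'$, that is, two crossing lines of $\LL$.

Now take $\{y,y'\}\in\LL$ close to $\ell$ with $y\in J_0$, and a small compact neighbourhood $I\subset J_0$ of $y$. By the preceding paragraph, the set $B$ of lines of $\LL$ joining $I$ to $[z,b]$ is a neighbourhood of $\{y,y'\}$ in $\LL$. Let $\nu$ be an $N$-invariant current carried by $\LL$ (Lemma \ref{RAY}). Choose $U_1$ with $\nu_{U_1}(B)>0$.

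The element $h(\eta)$ lies in $N_0$, and $G$ acts boundedly on $N_0/N$. So there is a compact set $K$ with $h(\eta_j)\inv\in NK$ for all $j$. For $U=K\inv U_1$, formulas (\ref{EQUIV}) and (\ref{LEFT}) give
$$\nu_U(\eta_jB)=\nu_{\eta_j\inv U}(B)\geq\nu_{U_1}(B).$$
As $j\to+\infty$, the arcs $\eta_jI$ tend to $a$, while $[z,b]$ is invariant. So infinitely many of the sets $\eta_jB$ are disjoint and lie in one compact subset of $\GG$. This contradicts the local finiteness of $\nu_U$.
\end{proof}

\begin{lemm}
Property (1) implies property (3).
\end{lemm}

\begin{proof}
By Mostow's theorem, a lattice in a simply connected solvable Lie group meets the nilradical in a uniform lattice \cite[Chapter III]{RAG}. So in both cases $\Lambda=h(\Delta)\cap N_0$ is Zariski dense in $N_0$. Let $N_1\subset N_0$ be the Zariski closure of $h(\Delta')$, with Lie algebra $\n_1$. Then $N_1=h(\Delta')K$ with $K$ compact \cite[Chapter II]{RAG}.

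The group $N_1$ contains $[\Lambda,\Lambda]$, hence $[N_0,N_0]$. It also contains $[h(\Delta),\Lambda]$, so $h(\Delta)$ acts trivially on $\n_0/\n_1$. A linear form on $\n_0$ vanishing on $\n_1$ is thus fixed by a cocompact subgroup of $G$, and has a bounded $G$-orbit. Therefore $\n\subset\n_1$.
\end{proof}

This finishes the proof of Proposition \ref{LATTICE}.

\section{Subgroups of bounded distortion}\label{DIST}

In this section $P\subset N_0$ is a connected normal subgroup of $G$.

\begin{defi}
The subgroup $P$ has \emph{bounded distortion} if for every $C$ there is $C'$ such that $d_y(I,I')\leq C$ implies $d_{yp}(I,I')\leq C'$, for all $y\in G$, all $p\in P$ and all disjoint closed arcs $I,I'$.
\end{defi}

\subsection{The distortion theorem}

\begin{theo}\label{BOUNDED}
The subgroup $N$ has bounded distortion.
\end{theo}

We begin with three lemmas about an arbitrary $P$ which does \emph{not} have bounded distortion. There are then points $y_j\in G$ and $x_j\in y_jP$, and disjoint closed arcs $A_j,B_j$, such that
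\begin{equation}\label{STRETCH}
d_{y_j}(A_j,B_j)\leq C,\qquad d_{x_j}(A_j,B_j)\to\infty .
\end{equation}
Let $\sigma_j\subset L_{x_j}$ be the common perpendicular from the half-plane of $A_j$ to that of $B_j$. Normalized length along $\sigma_j$ gives a probability measure on the unit tangent bundle of $\F$. After passing to a subsequence, these measures converge to a probability measure $\mu$.

Let $\EE\subset\GG$ be the closure of the set of lines which are tangent, in some $L_x$, to a vector lying over $\supp\mu$. It is non-empty, closed and $\Pi$-invariant.

\begin{lemm}\label{VISITS}
Let $I,I'$ be disjoint closed arcs whose interiors contain the two endpoints of a line of $\EE$, one each. After exchanging $I$ and $I'$ if necessary, there is a compact set $U_0\subset G$ with the following property. For every $k$ and all large $j$, there are $\gamma_1,\dots,\gamma_k\in\Pi$ with $\gamma_i\inv x_j\in U_0$ and
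$$A_j\subset\gamma_1I,\qquad S-\gamma_iI'\subset\gamma_{i+1}I\quad(i<k),\qquad B_j\subset\gamma_kI'.$$
\end{lemm}

\begin{proof}
There is a vector over $\supp\mu$ whose geodesic goes from the interior of $I$ to the interior of $I'$. Let $W$ be a small open neighbourhood of it, and $U_0$ the closure of the projection of $W$ to $G$. There is $T>0$ such that, for every vector of $W$, the arc lying behind the perpendicular at time $-T$ is contained in $I$, and the arc lying beyond the perpendicular at time $T$ is contained in $I'$.

For large $j$, the segment $\sigma_j$ spends a definite fraction of its length in $\Pi W$. So we can choose $k$ successive visits, to $\gamma_1W,\dots,\gamma_kW$, at distance more than $2T$ from each other and from the ends of $\sigma_j$. The inclusions follow.
\end{proof}

These inclusions concern only the circle. So in \emph{every} plane $L_y$, the $k$ strips between the half-planes of $\gamma_iI$ and $\gamma_iI'$ are disjoint, and each of them separates $A_j$ from $B_j$.

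\begin{lemm}\label{CROSS}
If a minimal set $\LL\subset\EE$ carries a $P$-invariant current $\nu$, then $\LL$ is a minimal lamination.
\end{lemm}

\begin{proof}
Suppose that two lines of $\LL$ cross. Choose arcs $I,I'$ around the endpoints of the first such that the second lies in $\GG(I,I')$. Then $\nu_{U_1}(\GG(I,I'))=c>0$ for some $U_1$. Apply Lemma \ref{VISITS} and put $U=U_0\inv U_1$.

The sets $\gamma_i\GG(I,I')$ are disjoint and contained in $\GG(A_j,B_j)$. By (\ref{EQUIV}), each has $\nu_{x_jU}$-measure at least $c$. Since $x_j\in Py_j$, formula (\ref{LEFT}) gives
$$\nu_{y_jU}(\GG(A_j,B_j))=\nu_{x_jU}(\GG(A_j,B_j))\geq kc$$
for large $j$. As $k$ is arbitrary, this contradicts (\ref{UPPER}) and (\ref{STRETCH}).
\end{proof}

\begin{lemm}\label{BOX}
Let $I,I'$ be disjoint closed arcs, each invariant by a subgroup $\Delta'\subset\Pi$ such that $P\subset h(\Delta')K$ with $K$ compact. Then no line of $\EE$ joins the interior of $I$ to the interior of $I'$.
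\end{lemm}

\begin{proof}
Otherwise apply Lemma \ref{VISITS}. The function $y\mapsto d_y(I,I')$ is positive, continuous and $\Delta'$-invariant. So it has a lower bound $c>0$ on $U_0P=PU_0\subset h(\Delta')KU_0$. The points $\gamma_i\inv y_j$ lie in $U_0P$, whence
$$d_{y_j}(A_j,B_j)\geq\sum_{i=1}^kd_{y_j}(\gamma_iI,\gamma_iI')=\sum_{i=1}^kd_{\gamma_i\inv y_j}(I,I')\geq kc .$$
This contradicts (\ref{STRETCH}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{BOUNDED}]
Suppose that $P=N$ does not have bounded distortion, and choose a minimal set $\LL\subset\EE$. By Lemmas \ref{RAY} and \ref{CROSS}, it is a minimal lamination. Take $\ell=\{a,b\}$ and $\Delta'$ as in Proposition \ref{LATTICE}. The four fixed points given by (2) are the ends of two disjoint $\Delta'$-invariant arcs, containing $a$ and $b$ in their interiors. By (3) and Lemma \ref{BOX}, $\ell\notin\EE$, a contradiction.
\end{proof}

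\subsection{The kernel of the circle action}
So far we have not used the density of $\Gamma$; we use it now. By (\ref{PROPER}), the group $\ker\rho$ acts freely and properly on $G$. So $h$ maps it isomorphically onto a discrete subgroup $Z\subset G$. This subgroup is normalized by $\Gamma$, hence by $G$, and is therefore \emph{central}.

\begin{prop}\label{CENTRAL}
If $P$ has bounded distortion, then $P\subset ZK$ for some compact set $K$, and $P$ is central in $G$.
\end{prop}

\begin{proof}
Let $H$ be the closure of the image of $\Pi$ in $(G/P)\times\mathrm{Homeo}_+(S)$. Suppose that $\gamma\in\Pi$ ranges over the preimage of a compact subset of $G/P$. By the hypothesis and Subsection \ref{TYPE}, the maps $\rho(\gamma)$ are uniformly quasisymmetric for the structure $S=\partial L_e$. A uniformly quasisymmetric family which keeps a triple in a compact subset of $\Theta$ is relatively compact in $\mathrm{Homeo}_+(S)$. So $H$ is locally compact and acts properly on $(G/P)\times\Theta$.

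A compact subgroup of $\mathrm{Homeo}_+(S)$ with a small orbit has a fixed point, hence is trivial. So $H$ has no small subgroups, and it is a Lie group \cite{MZ}.

The fibre product $\widehat G=G\times_{G/P}H$ is a Lie group with $\widehat G/P=H$. It acts properly on $G\times\Theta$, so by (\ref{PROPER}) it contains $\Pi$ as a discrete cocompact subgroup. We apply Auslander's theorem \cite[Theorem 8.24]{RAG}: in the quotient of a Lie group by a closed connected solvable normal subgroup, the closure of the image of a discrete subgroup has solvable identity component. Thus $H^0$ is solvable.

We claim that $H^0$ acts trivially on $S$. If not, the last non-trivial term of the derived series of its image is a connected abelian group normalized by $\Pi$. By Lemma \ref{ARC} it has no fixed point. So it is transitive, and conjugate to the group of rotations. Then $\Pi$ also acts by rotations, which is incompatible with cocompactness on $\Theta$.

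It follows that $\widehat G^0$ acts trivially on $S$. The group $\Pi\cap\widehat G^0$ is cocompact in $\widehat G^0\supset P$ and contained in $\ker\rho$. Hence $P\subset ZK$. As $Z$ is central, $\Ad P$ is bounded. It is also unipotent, so it is trivial.
\end{proof}

\section{Solvable foliations of dimension two}

\subsection{The transverse group}

\begin{theo}\label{MAIN}
Let $\F$ be a two-dimensional $G$-Lie foliation with dense leaves on a closed manifold. If $G$ is solvable, then it has polynomial growth. If $G$ is completely solvable, then it is nilpotent of class at most two.
\end{theo}

\begin{proof}
By Proposition \ref{PARAB} we may suppose that the leaves are hyperbolic. After passing to a double covering, where they are still dense, we may suppose that they are oriented. By Theorem \ref{BOUNDED} and Proposition \ref{CENTRAL}, $N$ is central. So $G$ acts trivially on $\n$, boundedly on $\n_0/\n$, and trivially on $\g/\n_0$. All the eigenvalues of $\Ad G$ have therefore modulus one.

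If they are real, they equal $1$, and $G$ is nilpotent. Then $[G,G]=N$ is central.
\end{proof}

\begin{coro}
Let $\g$ be the structural Lie algebra of a two-dimensional Riemannian foliation on a closed manifold. If $\g$ is solvable, all the eigenvalues of $\mathrm{ad}\,\g$ are purely imaginary. If $\g$ is completely solvable, then $[\g,[\g,\g]]=0$.
\end{coro}

\begin{proof}
By Molino's theory \cite{MOLINO}, the lift of the foliation to the transverse orthonormal frame bundle induces, on each leaf closure, a two-dimensional $\g$-Lie foliation with dense leaves.
\end{proof}

\subsection{Examples}
The following construction glues products along their boundaries, in the spirit of \cite{HMM}.

\begin{prop}\label{EXIST}
Suppose that $W=[G,G]$ is abelian and is centralized by a uniform lattice $\Gamma_0\subset G$. Then $G$ is the transverse group of a two-dimensional Lie foliation with dense hyperbolic leaves on a closed manifold.
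\end{prop}

\begin{proof}
Write $W$ additively, and put $B=\Gamma_0\backslash G$. Choose smooth maps $\varphi_1,\dots,\varphi_s\colon B\to\R/\Z$ inducing a basis of $\mathrm{Hom}(\Gamma_0,\Z)$, denoted by the same letters. For $g\in G$, the map $\gamma\mapsto g\gamma g\inv\gamma\inv$ is a morphism $\Gamma_0\to W$. So it equals $\sum_i\varphi_i(\gamma)v_i(g)$, where $v_i\colon G\to W$ is continuous and $v_i(e)=0$.

Let $r=2\dim G$. Consider the oriented graph with a base vertex $o$ and, for $1\leq j\leq r$, vertices $p_{j,0}=o,p_{j,1},\dots,p_{j,s}$. Two edges $e_{j,i}^\pm$ go from $p_{j,i-1}$ to $p_{j,i}$, and one edge $e_j$ goes from $p_{j,s}$ to $o$. For each vertex $p$, let $\Sigma_p$ be an oriented sphere with one hole for each incident edge. For each edge $f$, let $c_f=\R/\Z$ be the corresponding circle, oriented as boundary of the piece at the origin of $f$.

Glue the manifolds $\Sigma_p\times B$ along the hypersurfaces $c_f\times B$. Use the map $(u,b)\mapsto(u\mp\varphi_i(b),b)$ for $f=e_{j,i}^\pm$, and the identity for $f=e_j$. The result is a closed manifold $M$ fibring over $B$, whose fibre is a surface of genus at least two. The fibres form a $G$-Lie foliation, with holonomy morphism $h_0\colon\pi_1(M)\to\Gamma_0$.

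Given $g_1,\dots,g_r\in G$, define a morphism on each group $\pi_1(\Sigma_p)\times\Gamma_0$ as follows. Send the circle of $e_{j,i}^\pm$ to $\pm v_i(g_j)\in W$, and the circle of $e_j$ to $0$. These values satisfy the boundary relation of every $\Sigma_p$. At $p=p_{j,i}$, send $\gamma\in\Gamma_0$ to
$$\Big(\sum_{l\leq i}\varphi_l(\gamma)v_l(g_j)\Big)\cdot\gamma .$$
These morphisms agree across the edges $e_{j,i}^\pm$. Across $e_j$ they differ by conjugation by $g_j$. By van Kampen's theorem, they define a morphism $h\colon\pi_1(M)\to G$ whose image contains the $g_j$. It tends to $h_0$ as the $g_j$ tend to $e$.

A Lie foliation with holonomy morphism $h$ is given by a section of the associated flat $G$-bundle which is transverse to the horizontal foliation, and this is an open condition (the Ehresmann--Thurston principle). So for $g_j$ close to $e$, the morphism $h$ is the holonomy morphism of a Lie foliation $C^\infty$-close to the fibration. Its leaves are negatively curved for a suitable metric on $M$, hence hyperbolic.

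Finally choose for the $g_j$ the elements $\exp(\varepsilon X_i)$ and $\exp(\sqrt2\,\varepsilon X_i)$, where $(X_i)$ is a basis of $\g$ and $\varepsilon$ is small. They generate a dense subgroup.
\end{proof}

\begin{exem}\label{EUCLID}{\rm
Let $G=\C\rtimes\R$, where $t$ acts by $e^{it}$, be the universal covering of the group of motions of the plane. The lattice $\Z[i]\times2\pi\Z$ centralizes $[G,G]=\C$, so $G$ occurs. Thus solvability alone does not imply nilpotency in Theorem \ref{MAIN}. The rotation of a lattice along a cycle of the graph is reminiscent of the groups of I.~Leary and A.~Minasyan \cite{LM}.
}\end{exem}

\begin{exem}\label{THREE}{\rm
Theorem \ref{MAIN} fails for three-dimensional leaves, by a classical example. Let $\mathcal O$ be the ring of integers of a totally real cubic field, and $\mathcal O^+$ its group of totally positive units. Then $\mathcal O\rtimes\mathcal O^+$ is a lattice in $\R^3\rtimes\R^2$. One embedding of the field maps it densely into the affine group of the line. The resulting Lie foliation of a five-manifold has dense leaves.
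}\end{exem}

\begin{coro}\label{FIVE}
The transverse Lie algebras of two-dimensional Lie foliations with dense leaves on closed five-manifolds are exactly $\R^3$, the Heisenberg algebra, $\mathfrak e(2)$, $\mathfrak{so}(3)$ and $\mathfrak{sl}(2,\R)$.
\end{coro}

\begin{proof}
The first three are the solvable algebras of dimension three with purely imaginary eigenvalues. They occur by Proposition \ref{EXIST}. The last two are the non-solvable algebras of dimension three. They occur by suspending a dense representation of a surface group in $SU(2)$, and from a torsion-free irreducible uniform lattice in $PSL(2,\R)^2$.
\end{proof}

\subsection{Classification}

\begin{theo}\label{CLASS}
A completely solvable group $G$ is the transverse group of a two-dimensional Lie foliation with dense hyperbolic leaves on a closed manifold if and only if it is nilpotent of class at most two and has a lattice.
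\end{theo}

\begin{proof}
The condition is sufficient by Proposition \ref{EXIST}. Conversely, $G$ is nilpotent of class at most two by Theorem \ref{MAIN}, and we must find a lattice. We may suppose that the leaves are oriented and that $G$ is not abelian.

By Proposition \ref{CENTRAL}, $P=G$ does not have bounded distortion. Choose a minimal set $\LL\subset\EE$. By Lemma \ref{RAY}, it carries a current $\nu$ on which $G=N_0$ acts by a character $\chi$. We claim that $\LL$ is a minimal lamination. If $\chi$ is trivial, this is Lemma \ref{CROSS}.

Suppose that $\chi$ is not trivial and that two lines of $\LL$ cross. Cut $S$ into four consecutive arcs $I,I_1,I',I_1'$, each containing one of the four endpoints in its interior. For large $U$, both $\GG(I,I')$ and $\GG(I_1,I_1')$ have positive $\nu_U$-measure. The measures $\nu(\,\cdot\times B)$ on $G$ are multiples of a fixed non-trivial character times Haar measure. So for suitable $x$, both sets have arbitrarily large $\nu_{xU}$-measure. But one of the numbers $d_x(I,I')$, $d_x(I_1,I_1')$ is always at most $2$. This contradicts (\ref{UPPER}) and proves the claim.

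By Proposition \ref{LATTICE}, $G$ or $G\times\R$ has a lattice. By Malcev's criterion, $\g$ or $\g\oplus\R$ is defined over $\Q$. A nilpotent Lie algebra of class two, over any field, is the sum of an abelian algebra and an algebra whose centre is its derived algebra. The second summand is unique up to isomorphism. So $\g$ is defined over $\Q$ in both cases, and $G$ has a lattice.
\end{proof}

The next result replaces the assertion, valid for flows, that $M$ is a torus.

\begin{theo}\label{PIONE}
Suppose that $G$ is completely solvable and that the leaves are dense, oriented and hyperbolic. Then $\Pi=\pi_1(M)$ has normal subgroups $\Pi_0\subset\Pi_1$ such that:
\begin{enumerate}
\item $\Pi_0$ is central, and $h$ maps it isomorphically onto a lattice in a connected central subgroup $A\supset[G,G]$;
\item $\Pi_1/\Pi_0$ is a cocompact Fuchsian group;
\item $\Pi/\Pi_1$ is free abelian of rank $\dim G/A$.
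\end{enumerate}
\end{theo}

\begin{proof}
The group $G$ is nilpotent, so its centre is a vector group. Let $\Pi_0=\ker\rho$, and let $A$ be the linear span of $Z=h(\Pi_0)$. By Theorem \ref{BOUNDED} and Proposition \ref{CENTRAL}, $A\supset N=[G,G]$. Since $h$ is injective on the normal subgroup $\Pi_0$ and $Z$ is central, $\Pi_0$ is central. This proves (1).

Write $G/A=\R^q$. The group $\overline\Pi=\Pi/\Pi_0$ acts properly and cocompactly on $\R^q\times\Theta$. On the first factor it acts by a morphism $\theta\colon\overline\Pi\to\R^q$. We perturb $\theta$ as in Tischler's theorem \cite{TISCHLER}.

Choose a compactly supported function $f$ on $\R^q\times\Theta$, continuous together with its derivatives in $\R^q$, such that $\sum_\gamma f(\gamma\inv w)=1$. For a morphism $\varepsilon\colon\overline\Pi\to\R^q$, put $u(w)=\sum_\gamma f(\gamma\inv w)\varepsilon(\gamma)$. Then $u(\gamma w)=u(w)+\varepsilon(\gamma)$, and the derivative of $u$ along $\R^q$ is uniformly small when $\varepsilon$ is small. So $(x,\tau)\mapsto(x+u(x,\tau),\tau)$ is a homeomorphism, which conjugates the action given by $\theta$ to the one given by $\theta+\varepsilon$.

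Choose $\varepsilon$ so that $\theta+\varepsilon$ has rational values. Its image is then a lattice of $\R^q$. Its kernel $\Pi_1/\Pi_0$ acts faithfully on $S$, and properly and cocompactly on $\Theta$. By the convergence group theorem \cite{CJ,GABAI}, it is a cocompact Fuchsian group.
\end{proof}

We end with the consequence for the formula of \cite{HMS}.

\begin{coro}
For a two-dimensional Lie foliation with dense leaves and completely solvable transverse group, the group $\Aut_\Gamma(G)$ in $\mathrm{Diff}(M/\F)=(\Aut_\Gamma(G)\ltimes G)/\Gamma$ is arithmetic.
\end{coro}

\begin{proof}
By Theorem \ref{MAIN}, $\Gamma$ is nilpotent. Let $H$ be its Malcev completion and $L$ the kernel of $H\to G$. Then $\Aut_\Gamma(G)$ is the stabilizer of $L$ in $\Aut(\Gamma)$, which is an arithmetic subgroup of $\Aut(H)$. The Zariski closure of this stabilizer is defined over $\Q$ and preserves $L$. So the stabilizer is the intersection of $\Aut(\Gamma)$ with a $\Q$-subgroup.
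\end{proof}

\begin{rema}
Two questions remain open here. We have not determined exactly which non-nilpotent solvable groups of polynomial growth occur. For non-solvable $G$, the proof of Lemma \ref{CLOSED} no longer applies, since it uses amenability.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BLM} J.~Birman, A.~Lubotzky and J.~McCarthy, Abelian and solvable subgroups of the mapping class groups, \emph{Duke Math. J.} 50 (1983).

\bibitem{BONAHON} F.~Bonahon, The geometry of Teichm\"uller space via geodesic currents, \emph{Invent. Math.} 92 (1988).

\bibitem{BG} E.~Breuillard and T.~Gelander, A topological Tits alternative, \emph{Ann. of Math.} 166 (2007).

\bibitem{CANDEL} A.~Candel, Uniformization of surface laminations, \emph{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993).

\bibitem{CARON} P.~Caron and Y.~Carri\`ere, Flots transversalement de Lie $\R^n$, flots transversalement de Lie minimaux, \emph{C. R. Acad. Sci. Paris} 291 (1980).

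\bibitem{CARRIERE} Y.~Carri\`ere, Feuilletages riemanniens \`a croissance polyn\^omiale, \emph{Comment. Math. Helv.} 63 (1988).

\bibitem{CJ} A.~Casson and D.~Jungreis, Convergence groups and Seifert fibered 3-manifolds, \emph{Invent. Math.} 118 (1994).

\bibitem{CG} J.-P.~Conze and Y.~Guivarc'h, Propri\'et\'e de droite fixe et fonctions propres des op\'erateurs de convolution, in \emph{Th\'eorie du potentiel et analyse harmonique}, Lecture Notes in Math. 404, Springer, 1974.

\bibitem{CS} T.~Coulhon and L.~Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoamericana} 9 (1993).

\bibitem{GABAI} D.~Gabai, Convergence groups are Fuchsian groups, \emph{Ann. of Math.} 136 (1992).

\bibitem{GUIVARCH} Y.~Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques, \emph{Bull. Soc. Math. France} 101 (1973).

\bibitem{HMS} G.~Hector, E.~Mac\'{\i}as-Virg\'os and A.~Sotelo-Armesto, The diffeomorphism group of a Lie foliation, arXiv:0812.2550.

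\bibitem{HMM} G.~Hector, S.~Matsumoto and G.~Meigniez, Ends of leaves of Lie foliations, \emph{J. Math. Soc. Japan} 57 (2005).

\bibitem{KANAI} M.~Kanai, Rough isometries and the parabolicity of Riemannian manifolds, \emph{J. Math. Soc. Japan} 38 (1986).

\bibitem{LM} I.~Leary and A.~Minasyan, Commensurating HNN extensions: nonpositive curvature and biautomaticity, \emph{Geom. Topol.} 25 (2021).

\bibitem{MT} S.~Matsumoto and N.~Tsuchiya, The Lie affine foliations on 4-manifolds, \emph{Invent. Math.} 109 (1992).

\bibitem{MN} G.~Meigniez and H.~Nozawa, Rigidity of Lie foliations with locally symmetric leaves, arXiv:2505.17633.

\bibitem{MOLINO} P.~Molino, \emph{Riemannian foliations}, Progress in Math. 73, Birkh\"auser, 1988. Appendix E by \'E.~Ghys.

\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{PAULIN} F.~Paulin, Sur les automorphismes ext\'erieurs des groupes hyperboliques, \emph{Ann. Sci. \'Ecole Norm. Sup.} 30 (1997).

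\bibitem{PLANTE} J.~F.~Plante, Solvable groups acting on the line, \emph{Trans. Amer. Math. Soc.} 278 (1983).

\bibitem{RAG} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{TISCHLER} D.~Tischler, On fibering certain foliated manifolds over $S^1$, \emph{Topology} 9 (1970).

\bibitem{VAROPOULOS} N.~Varopoulos, Isoperimetric inequalities and Markov chains, \emph{J. Funct. Anal.} 63 (1985).

\end{thebibliography}
\end{document}
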